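\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\de}{\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\hG}{\widehat G}
\newcommand{\hQ}{\widehat Q}
\newcommand{\ha}{\widehat a}
\newcommand{\sign}{\operatorname{sign}}

\title{A Short Proof of the Time Complexity Bound for\\
Learning Networks of Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bento, Ibrahimi and Montanari proved that $\ell_1$-regularized least squares
recovers the sparse network behind a linear stochastic differential equation
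from a trajectory whose length is logarithmic in the dimension. We give a short,
self-contained proof of their theorem. The error of the empirical covariance is
an average of time shifts of one stochastic integral, whose quadratic variation
is in turn the empirical covariance. The two quantities therefore bound each
other, and no Gaussian concentration theorem or time discretization is needed.
The hypotheses and the regularization parameter are unchanged, and the required
observation time drops by a factor proportional to the sparsity.
\end{abstract}

\noindent\textbf{keywords:} Ornstein--Uhlenbeck process, support recovery,
Lasso, Lyapunov equation, martingales.

\section{Introduction and main results}

Let $b(t)$ be a standard Brownian motion in $\R^p$, and let $x(t)$ be the
stationary solution of
\begin{equation}\label{eq:model}
\de x(t)=A\,x(t)\,\de t+\de b(t),
\end{equation}
where all eigenvalues of $A\in\R^{p\times p}$ have negative real part. The
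nonzero entries of $A$ define a directed network on $[p]=\{1,\dots,p\}$, in
which $j$ acts on $i$ when $A_{ij}\neq0$. At each time, $x(t)$ is a centered
Gaussian vector whose covariance $Q$ satisfies
\begin{equation}\label{eq:lyap}
Q=\int_0^\infty e^{\tau A}e^{\tau A^*}\,\de\tau,
\qquad AQ+QA^*+I=0
\end{equation}
(a star denotes transposition). For how long must one watch the trajectory in
order to identify the network?

Bento, Ibrahimi and Montanari \cite{BIM} showed that, for sparse networks, a time
of order $\log p$ suffices. Their proof discretizes time, writes the gradient and
the Hessian of the least squares cost as Gaussian quadratic forms, estimates the
spectra of two families of block matrices, and returns to continuous time by a
coupling. The proof given here differs in three respects.
\begin{itemize}
\item[$(i)$] It stays in continuous time.
\item[$(ii)$] It controls the gradient and the Hessian together, through one
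inequality for one moment generating function. From stochastic calculus it uses
only It\^o's formula and the exponential supermartingale.
\item[$(iii)$] It counts the error in the Hessian as part of the noise, so that
no perturbation bound for an inverse matrix is needed.
\end{itemize}

\subsection{Results: Regularized least squares}\label{sec:results}

Fix $r\in[p]$, and write $A_r\in\R^p$ for the $r$th row of $A$, viewed as a
column vector. Given $\{x(t)\}_{t\in[0,T]}$, the estimator of $A_r$ solves
\begin{equation}\label{eq:lasso}
\underset{a\in\R^p}{\text{minimize}}\quad \cL(a)+\lambda\|a\|_1,
\end{equation}
where
\begin{equation}\label{eq:cost}
\cL(a)=\frac1{2T}\int_0^T(a^*x(t))^2\,\de t-\frac1T\int_0^T a^*x(t)\,\de x_r(t).
\end{equation}
Let $S$ be the support of $A_r$, which is nonempty because $A$ is invertible.
Let $k\ge|S|$ and $A_{\min}=\min_{j\in S}|A_{rj}|$. The hypotheses are those of
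\cite{BIM}:
\begin{enumerate}
\item[$(a)$] $\lambda_{\min}(Q_{S,S})\ge C_{\min}>0$.
\item[$(b)$] For some $\alpha\in(0,1]$ and all $y\in\R^S$, we have
$\|Q_{S^c,S}(Q_{S,S})^{-1}y\|_\infty\le(1-\alpha)\|y\|_\infty$.
\item[$(c)$] $\lambda_{\max}\big((A+A^*)/2\big)\le-\rho<0$.
\end{enumerate}

\begin{theorem}\label{th:main}
Assume $(a)$, $(b)$ and $(c)$, and let $\delta\in(0,1)$. Suppose that
\begin{equation}\label{eq:T}
T>\frac{600\,k\,(k\rho^{-2}+A_{\min}^{-2})}{\alpha^2\rho\,C_{\min}^2}\,
\log\Big(\frac{4pk}{\delta}\Big),
\end{equation}
and set $\lambda=\sqrt{36\log(4p/\delta)/(T\alpha^2\rho)}$. Then, with
probability larger than $1-\delta$, problem \eqref{eq:lasso} has a unique
solution $\ha$, and $\sign(\ha)=\sign(A_r)$.
\end{theorem}

Theorem 1.1 of \cite{BIM} has the same $\lambda$, with $10^4k^2$ in place of the
prefactor $600\,k$. It is therefore contained in Theorem \ref{th:main}. The
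complete proof is in Section \ref{sec:proofs}, which can be read next.

\subsection{Overview of other results}

Section \ref{sec:example} evaluates the bound for graph Laplacians. Section
\ref{sec:discrete} states the discrete-time guarantee, uniform in the step size,
which \cite{BIM} obtains on the way to the continuous one. Our method gives this
result too, again saving a factor of $k$; the details are in Appendix
\ref{app:discrete}. None of this material is used to prove Theorem \ref{th:main}.

\subsection{Related work}

The journal version \cite{BI} of \cite{BIM} has the same dependence on $k$, and
adds lower bounds. Later work bounds the empirical covariance by applying a
general concentration theorem. Basu and Michailidis \cite{BM} use the
Hanson--Wright inequality in discrete time. In continuous time, Ga\"iffas and
Matulewicz \cite{GM} use a log-Sobolev inequality when $A$ is symmetric, and
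Cio\l ek, Marushkevych and Podolskij \cite{CMP} remove the symmetry with the
Malliavin calculus bound of Nourdin and Viens. More recently, \cite{MPP} combines
a Karhunen--Lo\`eve expansion with the Laurent--Massart inequality, and
\cite{MW} treats fractional noise through an operator representation.

These finite-time results concern estimation error, but they suggest the
shortest earlier route to the theorem that we know of. One would import a bound
for Gaussian quadratic forms, estimate the covariance kernel to apply it,
polarize, and then control the gradient by a separate martingale inequality, as
in \cite[Section 3]{CMP}. Section \ref{sec:lemmas} replaces all of these steps,
including the imported theorem.

Several of our ingredients are known. Proposition \ref{pr:det} is a version of
the primal--dual witness argument of Wainwright \cite{W}, under the
irrepresentability condition of \cite{ZY}. Applying that condition to the
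population Hessian, with everything else placed in a remainder, is familiar from
\cite{RWRY}. It is classical that the empirical covariance satisfies a perturbed
Lyapunov equation; see \cite{SR} for a finite-time use in discrete time. The
Cauchy--Schwarz step \eqref{eq:cs} is the usual passage from Novikov's criterion
to Kazamaki's \cite[Chapter VIII]{RY}. Closest in spirit is the work of Pepin
\cite{P}, who treats the squared Ornstein--Uhlenbeck process through a martingale
with self-bounding quadratic variation. What we have not seen elsewhere is the
use of the time-shift identity of Lemma \ref{le:shift}, which has no boundary
terms, to obtain the closed inequality \eqref{eq:loop}.

\section{Illustration of the main result}\label{sec:example}

We take the example of \cite[Section 2.1]{BIM}. Consider a connected simple graph
on $[p]$, $p\ge2$, and let $\Delta$ be its adjacency matrix minus the diagonal
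matrix of its degrees.

\begin{corollary}
Suppose that all degrees are at most $k-1$, and let $A=\Delta-mI$ with $m>0$. The
conclusion of Theorem \ref{th:main} holds when
\[
T>\frac{10^4\,k\,(k+m^2)(k+m)^4}{m^5}\,\log\Big(\frac{4pk}{\delta}\Big),
\qquad
\lambda=6(k+m)\sqrt{\frac{\log(4p/\delta)}{Tm^3}} .
\]
\end{corollary}

\begin{proof}
Here $|S|\le k$, $A_{\min}=1$ and $Q=-A^{-1}/2$. The spectrum of $-A$ lies in
$[m,m+2k]$, so we may take $\rho=m$ and $C_{\min}=1/(4(k+m))$. To check $(b)$,
let $f=Qh$ with $h$ supported on $S$. For $i\notin S$ we have $(Af)_i=0$, that
is, $(m+\deg i)f_i=\sum_{j\sim i}f_j$. Hence
$\|f_{S^c}\|_\infty\le\frac{k}{k+m}\|f\|_\infty$, which also forces
$\|f\|_\infty=\|f_S\|_\infty$. Since $f_{S^c}=Q_{S^c,S}(Q_{S,S})^{-1}f_S$ and
$f_S$ is arbitrary, $(b)$ holds with $\alpha=m/(k+m)$. Substitute these values in
Theorem \ref{th:main}.
\end{proof}

\section{Discrete-time model: Statement of the result}\label{sec:discrete}

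For a step size $\eta>0$, put $B=I+\eta A$, let $\sigma$ be the largest singular
value of $B$, and assume that $D=(1-\sigma)/\eta$ is positive. Let $x(t)$,
$t\in\mathbb Z$, be the stationary solution of
\begin{equation}\label{eq:dmodel}
x(t+1)=B\,x(t)+w(t+1),
\end{equation}
where the $w(t)$ are independent $\mathsf N(0,\eta I)$ vectors. Its covariance
solves $Q=BQB^*+\eta I$. We observe $x(0),\dots,x(n)$ and solve \eqref{eq:lasso}
with the cost
\[
\cL(a)=\frac1{2\eta^2n}\sum_{t=0}^{n-1}\big(x_r(t+1)-x_r(t)-\eta\,a^*x(t)\big)^2 .
\]

\begin{theorem}\label{th:discrete}
Assume $(a)$ and $(b)$ for this $Q$, and let $\delta\in(0,1)$. Suppose that
\begin{equation}\label{eq:dT}
n\eta>\frac{2400\,k\,(kD^{-2}+A_{\min}^{-2})}{\alpha^2D\,C_{\min}^2}\,
\log\Big(\frac{4pk}{\delta}\Big),
\end{equation}
and set $\lambda=\sqrt{36\log(4p/\delta)/(n\eta\,\alpha^2D)}$. Then, with
probability larger than $1-\delta$, the solution $\ha$ is unique and
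$\sign(\ha)=\sign(A_r)$.
\end{theorem}

This contains Theorem 3.1 of \cite{BIM}, where the prefactor is $10^4k^2$.

\section{Proofs}\label{sec:proofs}

We return to the model \eqref{eq:model}, and write $\|\cdot\|$ for the Euclidean
norm and its operator norm. By $(c)$, every solution of $\dot y=Ay$ satisfies
$\frac{\de}{\de\tau}\|y\|^2\le-2\rho\|y\|^2$. With \eqref{eq:lyap}, this gives
\begin{equation}\label{eq:decay}
\|e^{\tau A}\|\le e^{-\rho\tau}\quad(\tau\ge0),
\qquad C_{\min}\le\|Q\|\le\frac1{2\rho}.
\end{equation}
Define
\[
\hG=\frac1T\int_0^Tx(t)\,\de b_r(t),
\qquad
\hQ=\frac1T\int_0^Tx(t)x(t)^*\,\de t .
\]
Substituting \eqref{eq:model} in \eqref{eq:cost} shows that the cost is the
convex quadratic
\begin{equation}\label{eq:quad}
\cL(A_r+h)=\cL(A_r)-\hG^*h+\tfrac12\,h^*\hQ h .
\end{equation}
We first give deterministic conditions for recovery. We then prove the
concentration bound, and finally use it to check these conditions.

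\subsection{Sufficient conditions for recovery}

\begin{proposition}\label{pr:det}
Assume $(a)$ and $(b)$, let $\lambda>0$, and suppose that
\begin{equation}\label{eq:cond}
\|\hG\|_\infty\le\frac{3\alpha\lambda}8,
\qquad
\max_{i\in[p],\,j\in S}|\hQ_{ij}-Q_{ij}|\le\frac{\alpha C_{\min}}{12k},
\qquad
\lambda<\frac{2A_{\min}C_{\min}}{3\sqrt k}.
\end{equation}
Then \eqref{eq:lasso} has a unique solution $\ha$, and $\sign(\ha)=\sign(A_r)$.
\end{proposition}

\begin{proof}
Since $\|\hQ_{S,S}-Q_{S,S}\|\le C_{\min}/12$, the matrix $\hQ_{S,S}$ is positive
definite. So \eqref{eq:lasso} has a unique minimizer $\ha=A_r+h$ among the
vectors supported on $S$. In terms of $z=-\nabla\cL(\ha)=\hG-\hQ h$, its
optimality conditions are $\|z_S\|_\infty\le\lambda$ and
$z^*\ha=\lambda\|\ha\|_1$. Write
\[
z=\xi-Qh,\qquad \xi=\hG-(\hQ-Q)h,\qquad \mu=\|\xi\|_\infty .
\]
Then $\|Q_{S,S}h_S\|_\infty=\|\xi_S-z_S\|_\infty\le\lambda+\mu$, so $(a)$ and
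$(b)$ give
\begin{equation}\label{eq:two}
\|h\|\le\frac{\sqrt k\,(\lambda+\mu)}{C_{\min}},
\qquad
\|z_{S^c}\|_\infty\le\mu+(1-\alpha)(\lambda+\mu).
\end{equation}
By \eqref{eq:cond}, the first of these bounds, and $\|h\|_1\le\sqrt k\,\|h\|$,
\[
\mu\le\frac{3\alpha\lambda}8+\frac{\alpha C_{\min}}{12k}\|h\|_1
\le\frac{3\alpha\lambda}8+\frac{\alpha(\lambda+\mu)}{12}
\le\frac{11\alpha\lambda}{24}+\frac{\mu}{12}.
\]
Hence $\mu\le\alpha\lambda/2$. Now \eqref{eq:two} yields
$\|h\|\le3\sqrt k\lambda/(2C_{\min})<A_{\min}$, so that $\sign(\ha)=\sign(A_r)$.
It also yields $\|z_{S^c}\|_\infty\le(1-\alpha^2/2)\lambda<\lambda$. Thus, if $a$
is not supported on $S$, convexity of $\cL$ gives
\[
\big(\cL(a)+\lambda\|a\|_1\big)-\big(\cL(\ha)+\lambda\|\ha\|_1\big)
\ge\lambda\|a\|_1-z^*a>0 .
\]
So $\ha$ is the unique minimizer over $\R^p$.
\end{proof}

\subsection{Technical lemmas}\label{sec:lemmas}

Take $b$ to be a two-sided Brownian motion, and realize the stationary solution
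as $x(t)=\int_{-\infty}^te^{(t-s)A}\,\de b(s)$ for all $t\in\R$. We let the
observation window slide, and define the $p\times p$ matrices
\[
M_s=\int_s^{s+T}x(t)\,\de b(t)^*,
\qquad
H_s=\int_s^{s+T}\big(x(t)x(t)^*-Q\big)\,\de t .
\]
They are integrable and continuous in $s$, and by stationarity their laws do not
depend on $s$. Note that $T\hG$ is the $r$th column of $M_0$, and that
$T(\hQ-Q)=H_0$.

\begin{lemma}\label{le:shift}
Almost surely,
\[
H_0=\int_0^\infty e^{\tau A}\,\big(M_{-\tau}+M_{-\tau}^*\big)\,e^{\tau A^*}\,\de\tau .
\]
\end{lemma}

\begin{proof}
Let $Y(t)=x(t)x(t)^*-Q$. By It\^o's formula and \eqref{eq:lyap},
$\de Y=(AY+YA^*)\,\de t+x\,\de b^*+\de b\,x^*$. Integrating over $[s,s+T]$, we
find that $H_s$ solves the ordinary differential equation
\[
\frac{\de H_s}{\de s}=Y(s+T)-Y(s)=AH_s+H_sA^*+M_s+M_s^* .
\]
The integrand in the lemma is therefore the derivative of
$-e^{\tau A}H_{-\tau}e^{\tau A^*}$ with respect to $\tau$. By \eqref{eq:decay}
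and stationarity, both this matrix and the integrand have expected norm
$O(e^{-2\rho\tau})$, so we may integrate from $0$ to $\infty$.
\end{proof}

\begin{proposition}\label{pr:conc}
Let $Z$ be any entry of $\hG$ or of $\rho\,(\hQ-Q)$. For $0<\epsilon<1$,
\[
\prob\{|Z|>\epsilon\}\le2\,e^{-\rho T\epsilon^2/4}.
\]
\end{proposition}

\begin{proof}
Throughout, $u$ and $v$ range over the closed unit ball of $\R^p$. For
$\theta\ge0$, set
\[
F(\theta)=\sup_{u,v}\;\E\exp\big(\theta\,u^*M_0v\big)\in[1,\infty].
\]
Rescaling $u$ shows that $F$ is nondecreasing.

\emph{$M$ controls $H$.} By \eqref{eq:decay}, the vectors
$u_\tau=e^{\rho\tau}e^{\tau A^*}u$ and $v_\tau=e^{\rho\tau}e^{\tau A^*}v$ lie in
the unit ball. Lemma \ref{le:shift} gives
\[
\rho\,u^*H_0v=\int_0^\infty
\frac{u_\tau^*M_{-\tau}v_\tau+v_\tau^*M_{-\tau}u_\tau}{2}\;
2\rho e^{-2\rho\tau}\,\de\tau .
\]
This is an average with respect to a probability measure, and each $M_{-\tau}$
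has the law of $M_0$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E\exp\big(\theta\rho\,u^*H_0v\big)\le F(\theta).
\end{equation}

\emph{$H$ controls $M$.} The stochastic integral
$N=u^*M_0v=\int_0^T(u^*x)\,\de(v^*b)$ has quadratic variation
$V\le T\,u^*\hQ u$. Its exponential local martingale is positive, hence a
supermartingale, so $\E\,e^{2\theta N-2\theta^2V}\le1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\big(\E\,e^{\theta N}\big)^2
\le\E\,e^{2\theta N-2\theta^2V}\;\E\,e^{2\theta^2V}
\le\E\exp\big(2\theta^2T\,u^*\hQ u\big).
\end{equation}
Since $T\,u^*\hQ u\le T/(2\rho)+u^*H_0u$, inequalities \eqref{eq:cs} and
\eqref{eq:jensen} combine to give
\begin{equation}\label{eq:loop}
F(\theta)^2\le e^{\theta^2T/\rho}\,F(2\theta^2/\rho).
\end{equation}

\emph{Conclusion.} By Jensen's inequality in $t$, the right side of
\eqref{eq:cs} is at most $\E\exp(2\theta^2T\|x(0)\|^2)$. As $x(0)$ is Gaussian,
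$F$ is finite near $0$. Now let $0\le\theta<\rho/2$. The iterates of $\theta$
under $\theta\mapsto2\theta^2/\rho$ decrease to $0$, so \eqref{eq:loop} shows
that $F(\theta)<\infty$. We may then use $F(2\theta^2/\rho)\le F(\theta)$ in
\eqref{eq:loop} and divide, which leaves
\[
F(\theta)\le e^{\theta^2T/\rho}.
\]
Taking signed coordinate vectors for $u,v$, in the definition of $F$ or in
\eqref{eq:jensen}, we get $\E\,e^{\pm\theta TZ}\le e^{\theta^2T/\rho}$. Markov's
inequality with $\theta=\rho\epsilon/2$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:final}

Put $\epsilon_1=3\alpha\lambda/8$ and $\epsilon_2=\rho\,\alpha C_{\min}/(12k)$.
The choice of $\lambda$ and hypothesis \eqref{eq:T} give
\[
\frac{\rho T\epsilon_1^2}4=\frac{81}{64}\log\frac{4p}\delta,
\qquad
\frac{\rho T\epsilon_2^2}4=\frac{\alpha^2\rho^3C_{\min}^2T}{576\,k^2}
>\log\frac{4pk}\delta .
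\]
By \eqref{eq:decay} we have $\rho C_{\min}\le1$, and so \eqref{eq:T} implies
$\rho T>600\log(4p/\delta)$. Hence $\epsilon_1,\epsilon_2<1$. Apply Proposition
\ref{pr:conc} with $\epsilon_1$ to the $p$ entries of $\hG$, and with
$\epsilon_2$ to the at most $pk$ entries of $\rho(\hQ-Q)$ in the columns $S$. The
probability that either of the first two conditions in \eqref{eq:cond} fails is
less than
\[
2p\cdot\frac{\delta}{4p}+2pk\cdot\frac{\delta}{4pk}=\delta .
\]
The third condition reads
$T>81\,k\log(4p/\delta)/(\alpha^2\rho\,C_{\min}^2A_{\min}^2)$, which follows from
\eqref{eq:T}. Proposition \ref{pr:det} now gives the theorem. \qed

\appendix

\section{Supplementary material: Proof of Theorem \ref{th:discrete}}
\label{app:discrete}

The argument follows Section \ref{sec:proofs}, with one extra term because
$w(t)w(t)^*$ is random. Put $T=n\eta$. For $s\in\mathbb Z$, with sums running
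over $s\le t<s+n$, define
\[
M_s=\sum_t x(t)w(t+1)^*,\qquad
H_s=\eta\sum_t\big(x(t)x(t)^*-Q\big),\qquad
W_s=\sum_t\big(w(t+1)w(t+1)^*-\eta I\big).
\]
Let $T\hG$ be the $r$th column of $M_0$, and let $\hQ=Q+H_0/T$. Then
\eqref{eq:quad} holds, so Proposition \ref{pr:det} applies. Also
$C_{\min}\le\|Q\|\le\eta/(1-\sigma^2)\le1/D$. With $u,v$ in the unit ball, set
\[
\psi(\theta)=\sup_{u,v}\,\log\E\,e^{\theta\,u^*M_0v},
\qquad
\chi(\theta)=\sup_{u,v}\,\log\E\,e^{\theta D\,u^*H_0v}.
\]
On $[0,\infty)$, both functions are nondecreasing and convex, and they vanish at
$0$.

\emph{$M$ controls $H$.} By \eqref{eq:dmodel},
$H_{s+1}=BH_sB^*+\eta\,(BM_s+M_s^*B^*+W_s)$. Iterating, and using stationarity
and $\sigma<1$, we get
\[
D\,H_0=(1-\sigma)\sum_{l\ge0}B^l\big(BM_{-l-1}+M_{-l-1}^*B^*+W_{-l-1}\big)(B^*)^l .
\]
Since $\|B^l\|\le\sigma^l$, the variable $D\,u^*H_0v$ is a convex combination of
terms of two kinds, each with vectors $\tilde u,\tilde v$ in the unit ball. The
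terms $\tilde u^*M_s\tilde v$ have total weight $2\sigma/(1+\sigma)\le1$. The
terms $\tilde u^*W_s\tilde v/(\eta D)$ have total weight
$(1-\sigma)/(1+\sigma)\le\eta D$.

The eigenvalues $\kappa_i$ of $(\tilde u\tilde v^*+\tilde v\tilde u^*)/2$ satisfy
$\sum_i\kappa_i^2\le1$, and $\tilde u^*W_s\tilde v/\eta$ is a sum of $n$
independent copies of $\sum_i\kappa_i(g_i^2-1)$, with independent standard normal
$g_i$. For $|c|\le1/4$ we have
$\log\E\,e^{c(g_i^2-1)}=-c-\frac12\log(1-2c)\le2c^2$. So, for
$0\le\theta\le D/4$, a term of the second kind has log-moment generating function
at most $2n\theta^2/D^2$. H\"older's inequality now gives
\begin{equation}\label{eq:dchi}
\chi(\theta)\le\psi(\theta)+2\theta^2T/D\qquad(0\le\theta\le D/4).
\end{equation}

\emph{$H$ controls $M$.} For $N=u^*M_0v$ and $V=\|v\|^2\,T\,u^*\hQ u$, successive
conditioning gives $\E\,e^{2\theta N-2\theta^2V}=1$. Hence \eqref{eq:cs} holds,
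and $\psi$ is finite near $0$ as before. For $0\le\theta\le D/8$ we have
$2\theta^2/D\le\theta/4$, so \eqref{eq:cs} and \eqref{eq:dchi} give
\[
2\psi(\theta)\le\frac{2\theta^2T}{D}+\chi(\theta/4)
\le\frac{17}{8}\,\frac{\theta^2T}{D}+\psi(\theta/4).
\]

\emph{Conclusion.} Iterating this inequality shows that $\psi$ is finite on
$[0,D/8]$. Since $\psi(\theta/4)\le\psi(\theta)/4$, on this interval we obtain
\[
\psi(\theta)\le\frac{17}{14}\,\frac{\theta^2T}{D}\le\frac{5\theta^2T}{4D},
\qquad
\chi(\theta)\le\frac{4\theta^2T}{D}.
\]
For $0<\epsilon\le1/4$, Markov's inequality with $\theta=2D\epsilon/5$ and
$\theta=D\epsilon/8$, respectively, yields
\[
\prob\{|\hG_i|>\epsilon\}\le2e^{-DT\epsilon^2/5},
\qquad
\prob\{D\,|\hQ_{ij}-Q_{ij}|>\epsilon\}\le2e^{-DT\epsilon^2/16}.
\]
Use the first bound with $\epsilon_1=3\alpha\lambda/8$ and the second with
$\epsilon_2=D\alpha C_{\min}/(12k)$. By the choice of $\lambda$ and
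\eqref{eq:dT},
\[
\frac{DT\epsilon_1^2}{5}=\frac{81}{80}\log\frac{4p}\delta,
\qquad
\frac{DT\epsilon_2^2}{16}=\frac{\alpha^2D^3C_{\min}^2T}{2304\,k^2}
>\log\frac{4pk}\delta .
\]
Both $\epsilon_1$ and $\epsilon_2$ are below $1/4$, because $DC_{\min}\le1$ and
hence $DT>2400\log(4p/\delta)$. The union bound and the check of the third
condition in \eqref{eq:cond} are those of Section \ref{sec:final}, with $D$ in
place of $\rho$. \qed

\end{document}
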